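# Defect scattering near a frozen mode as a regular perturbation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shipman and Welters determined how a defect slab scatters light in a periodic layered medium near a frozen mode. This note gives a short, self-contained proof of their resonant/nonresonant dichotomy and their four scattering theorems. Sorting the Puiseux series of the coalescing modes by exponent modulo 3 yields a basis in which the scattering problem is an explicit $4\times4$ analytic system. In the nonresonant case the system is invertible in the limit. In the resonant case it becomes so after a diagonal rescaling. Several hypotheses of the original theorems turn out to be unnecessary. Some printed constants are corrected, and an overlooked exceptional case is identified.

---

## 1 Introduction

At a stationary inflection point of the dispersion relation of a lossless periodic layered medium, three of the four Bloch modes merge into one that carries no energy across the layers. This is the frozen mode of Figotin and Vitebskiy [FV]. Near it, the splitting of a field into incoming and outgoing waves is singular. At detuning $\eta$, a bounded field can have modal amplitudes of order $\eta^{-2/3}$.

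Shipman and Welters [SW] placed a defect slab in such a medium. Their main result is an algebraic dichotomy (their Theorem 5), together with the asymptotics of scattering from each side in each case (their Theorems 6–9). If the slab does not transmit the frozen mode to itself, scattering fields can converge to quadratically growing fields. If it does, they cannot, and a vanishingly small source generically excites a guided frozen mode.

Theorems 2–6 below give these five results, with fewer solvability and genericity assumptions and without using any lemma of [SW]. A few assertions of [SW] are false as printed and are proved here in corrected form. Section 3.3 lists the differences. All comparisons refer to the arXiv version.

### 1.1 Overview of earlier work

The only earlier proof I know is that of [SW]. It expands the unbounded eigenprojections in Laurent–Puiseux series and treats four scattering problems separately. Three of them lead to singular $2\times2$ systems, two of which require a dedicated lemma on power-series solutions. The setting, the notation and the shape of the theorems below come from that paper, as does the use of the sign of the flux in Theorem 2.

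The collapse of the rightward and leftward mode spaces is described in [FV]. Puiseux series for a perturbed Jordan block are classical [L, MBO, W]. Diagonal scaling by fractional powers is Lidskii's device for the eigenvalue problem [L, MBO], and Xu [X] applies it to invariant subspaces. Here it is applied to the transfer matrix of the slab. The dichotomy resembles that between the generic and exceptional cases of threshold scattering for matrix Schrödinger operators [AKW].

### 1.2 Overview of the argument

The three merging modes are values of one analytic function $\nu(t)$ at the three cube roots of a multiple of $\eta$. Hence $\nu(t)=f_0+tf_1+t^2f_2$ with $f_j$ analytic in $\eta$. In terms of the $f_j$, the outgoing conditions are exact linear equations with polynomial coefficients.

In the nonresonant case these equations are uniquely solvable at $\eta=0$, so the solution is analytic in $\eta^{1/3}$. In the resonant case the limiting transfer matrix is block triangular, and rescaling makes it block diagonal. The rescaled problem is uniquely solvable at $\eta=0$ by flux conservation and the inequality $|\ell|<1+|\ell|^2$. All resonant constants are then read from one scalar equation, (16).

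**Section 2** sets up the medium and the scattering problem. **Section 3** states and proves the theorems. **Section 4** constructs the $f_j$.

## 2 The slow-light medium and the scattering problem

### 2.1 Lossless layered media

The setting is that of [SW]; see [SW13] for its derivation from the Maxwell equations. The tangential field $\psi(z)\in\mathbb C^4$ solves a linear ODE depending on $\eta$. The slab occupies $0\le z\le L$, and
$$
\psi(z)=F(z)e^{iKz}\psi(0)\ \ (z\le0),\qquad \psi(L)=T\psi(0),\qquad \psi(z)=F(z-L)e^{iK(z-L)}\psi(L)\ \ (z\ge L), \tag{1}
$$
where $F$ is continuous, periodic and invertible. The matrices $K$ and $T$ are analytic near $\eta=0$, and so is the map $\psi(0)\mapsto\psi(z)$, locally uniformly in $z$. For real $\eta$, $K$ is self-adjoint and $T$ is unitary with respect to the energy flux $[\cdot,\cdot]$, a Hermitian form that is linear in its second argument. A ring marks objects at $\eta=0$.

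**Jordan basis.** There are real numbers $k_+\ne k_0$ and a basis $e_+,e_0,e_1,e_2$ such that
$$
\mathring Ke_+=k_+e_+,\qquad \mathring K-k_0:\ e_2\mapsto e_1\mapsto e_0\mapsto0,\qquad [e_+,e_+]=1,\quad [e_1,e_1]=[e_0,e_2]=[e_2,e_0]=-1. \tag{2}
$$
All other products of basis vectors vanish. The dual basis is denoted by $\varepsilon^+,\varepsilon^0,\varepsilon^1,\varepsilon^2$. The perturbation is assumed generic, meaning that
$$
k_1^3:=-[e_0,K'(0)e_0]=\varepsilon^2(K'(0)e_0)\neq0,\qquad k_1\in\mathbb R. \tag{3}
$$

**Growth.** By (1) and (2), the growth of a field at $\eta=0$ on either side of the slab is determined by its value $v$ at that edge. It is quadratic if $\varepsilon^2(v)\ne0$ and linear if $\varepsilon^2(v)=0\ne\varepsilon^1(v)$. Otherwise the field is bounded on that side.

**Puiseux series.** This term means a convergent power series in $\eta^{1/3}$, without negative powers. If $\psi(0)$ or $\psi(L)$ is a Puiseux series, then so is $\psi(z)$, and it converges locally uniformly in $z$ as $\eta\to0$. Such a $\psi$ is called a *Puiseux field*. The letter $r$ denotes a scalar Puiseux series and $c$ a constant; both may change at each occurrence.

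### 2.2 Mode structure of the ambient medium

The following proposition is proved in Section 4.

**Proposition 1.** *There is a basis $f_+,f_0,f_1,f_2$, analytic in $\eta$, with*
$$
\mathring f_+=e_+,\qquad \mathring f_0=e_0,\qquad \mathring f_1\in e_1+\mathbb Ce_0,\qquad \mathring f_2\in e_2+\sigma e_1+\mathbb Ce_0 \tag{4}
$$
*for some $\sigma\in\mathbb C$, and with the following properties. The vector $f_+$ is an eigenvector of $K(\eta)$ with eigenvalue $k_++O(\eta)$. Whenever $t^3=k_1^3\eta$, the vector*
$$\nu(t)=f_0+tf_1+t^2f_2$$
*is an eigenvector with eigenvalue $k_0+t+O(t^2)$. Every eigenvector for this eigenvalue that is analytic in $t$ and equals $e_0$ at $t=0$ can be written in this way.*

By the last sentence, what follows holds for every normalization of the modes, including that of [SW].

**Rightward and leftward modes.** Put $\zeta=e^{2\pi i/3}$, $C=3k_1^2$ and $\lambda=\zeta k_1\eta^{1/3}$. The rightward ($+$) and leftward ($-$) propagating ($p$) and evanescent ($e$) modes are
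$$
v_{+p}=f_+,\qquad v_{+e}=\nu(\lambda),\qquad v_{-e}=\nu(\zeta\lambda),\qquad v_{-p}=\nu(\zeta^2\lambda). \tag{5}
$$
The names refer to the case $k_1\eta^{1/3}>0$, which the proofs do not require. Set also
$$
v_{-\ell}:=\eta^{-1/3}(v_{-p}-v_{-e})=k_1(1-\zeta^2)(f_1-\lambda f_2). \tag{6}
$$
Write $x_+,x_0,x_1,x_2$ for the coordinates of $x\in\mathbb C^4$ in the basis $f_+,f_0,f_1,f_2$. Since $1+\zeta+\zeta^2=0$, for $\eta\ne0$ one has
$$
x=x_+v_{+p}+\frac13\sum_{t^3=\lambda^3}\Big(x_0+\frac{x_1}{t}+\frac{x_2}{t^2}\Big)\nu(t)\qquad\text{(modal decomposition).} \tag{7}
$$
In particular,
$$
f_2=C^{-1}\eta^{-2/3}\big(\zeta v_{+e}+v_{-p}+\zeta^2v_{-e}\big). \tag{8}
$$

**Rightward and leftward spaces.** These are
$$
\begin{aligned}
V_+&=\operatorname{span}\{v_{+p},v_{+e}\}=\{x:\ x_1=\lambda x_0,\ \ x_2=\lambda^2x_0\},\\
V_-&=\operatorname{span}\{v_{-\ell},v_{-e}\}=\{x:\ x_+=0,\ \ \lambda^2x_0+\lambda x_1+x_2=0\}.
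\end{aligned} \tag{9}
$$
Each spanning pair stays independent at $\lambda=0$. So a Puiseux series with values in $V_\pm$ has Puiseux coefficients with respect to that pair. For $\eta\ne0$, $\mathbb C^4=V_+\oplus V_-$, whereas
$$
\mathring V_+=\operatorname{span}\{e_+,e_0\},\qquad \mathring V_-=\operatorname{span}\{e_0,e_1\},\qquad \mathring V:=\mathring V_++\mathring V_-=\ker\varepsilon^2 .
$$

### 2.3 Scattering by the slab

Given $g,h\in\mathbb C^4$, one seeks a field $\psi$ with
$$
\psi(0)-g\in V_-,\qquad T\psi(0)-h\in V_+\qquad\text{(scattering problem).} \tag{10}
$$
For $\eta\ne0$, the *incident fields* are the $V_+$-component of $g$ at $z=0$ and the $V_-$-component of $h$ at $z=L$. They are identified with these edge values. The other components of $g$ and $h$ do not affect (10), and allowing them lets bounded data represent unbounded incident fields.

Scattering *from the left* means $h=0$, and the reflected field is then the $V_-$-component of $\psi(0)$. Scattering *from the right* means $g=0$, and the reflected field is the $V_+$-component of $\psi(L)$.

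If $\mathring Te_0=\ell e_0$, the field at $\eta=0$ with $\psi(0)=e_0$ is bounded and has zero flux. Its nonzero multiples are called *guided frozen modes*.

## 3 Scattering in the slow-light limit

### 3.1 Algebraic structure at $\eta=0$

Put $\mathring D=[\mathring Te_+,e_+][\mathring Te_0,e_0]-[\mathring Te_+,e_0][\mathring Te_0,e_+]$.

**Theorem 2 (The dichotomy).** *The following are equivalent, and they define the resonant case.*

- (a) *$\mathring D=0$.*
- (b) *$\mathring Te_0=\ell e_0$ for some $\ell\ne0$.*
- (c) *$\mathring T\mathring V=\mathring V$.*
- (d) *One of the four planes $\mathring T^{\pm1}\mathring V_+$, $\mathring T^{\pm1}\mathring V_-$ lies in $\mathring V$.*
- (e) *One of the vectors $\mathring T^{\pm1}e_0$ lies in $\mathring V_+\cup\mathring V_-$.*
- (f) *In the basis $e_+,e_0,e_1,e_2$,*
$$
\mathring T=\begin{bmatrix}a_{++}&0&a_{+1}&*\\ *&\ell&*&*\\ a_{1+}&0&a_{11}&*\\ 0&0&0&\bar\ell^{-1}\end{bmatrix},\qquad
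\begin{aligned}&|a_{++}|^2-|a_{1+}|^2=1,\\ &|a_{11}|^2-|a_{+1}|^2=1,\\ &\bar a_{++}a_{+1}=\bar a_{1+}a_{11}.\end{aligned} \tag{11}
$$
- (g) *$\mathring T^{-1}$ has a matrix of the type (11), with $\ell^{-1}$ in place of $\ell$.*
- (h) *$\mathring T\mathring V_-\cap\mathring V_+\ne\{0\}$.*

*The spaces $\mathring T^{\pm1}\mathring V$ meet $\mathring V$ in dimension 3 in the resonant case and 2 otherwise. The planes in (d) meet $\mathring V$ in dimension 2 in the resonant case and 1 otherwise.*

*Proof.* The flux $[v,v]$ is nonnegative on $\mathring V_+$ and nonpositive on $\mathring V_-$, and on each it vanishes only on $\mathbb Ce_0$. Since $\mathring T$ preserves flux, each of (e) and (h) implies (b). The converses hold because $e_0\in\mathring V_+\cap\mathring V_-$.

Flux-orthogonal complements satisfy $e_0^\perp=\mathring V$ and $\mathring V_\pm^\perp=\mathring V_\mp$. Taking complements therefore gives (b)$\Leftrightarrow$(c) and (d)$\Leftrightarrow$(e). The determinant $\mathring D$ vanishes exactly when a nonzero vector of $\mathring V_+$ lies in $(\mathring T\mathring V_+)^\perp=\mathring T\mathring V_-$, so (a)$\Leftrightarrow$(h).

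Conditions (b) and (c) give the zeros in (11). Preservation of $[e_0,e_2]$ gives the corner entry. Preservation of $[e_+,e_+]$, $[e_1,e_1]$ and $[e_+,e_1]$ gives the three relations. Conversely, (f) contains (b). The same applies to $\mathring T^{-1}$.

The dimensions follow from (c) and (d), because $\mathring V$ is a hyperplane. ∎

### 3.2 Behavior of the scattering fields

In both cases, problem (10) has exactly one solution for every small $\eta\ne0$. This is proved in Section 3.2.3 together with the four theorems, which Table 1 summarizes.

| case and limit field | incident from the left | incident from the right |
|---|---|---|
| nonresonant, linear growth | $v_{+p}$ | $v_{-\ell}$ |
| nonresonant, quadratic growth | $\eta^{-2/3}v_{+e}$ | $\eta^{-2/3}(v_{-p}+\zeta^2v_{-e})$ |
| resonant, guided frozen mode | $\eta^{1/3}v_{+p}$ or $v_{+e}$ | $\eta^{1/3}v_{-\ell}$ or $cv_{-p}+cv_{-e}$ |
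| resonant, linear growth | $v_{+p}+c\eta^{-1/3}v_{+e}$ | $\eta^{-1/3}(cv_{-p}+cv_{-e})$ |

*Table 1. Incident fields and the limits they generically produce. The last row requires special constants.*

#### 3.2.1 The nonresonant case

**Theorem 3 (Nonresonant scattering from the left).** *Suppose $\mathring D\ne0$.*

1. *The plane $\mathring T^{-1}\mathring V_+$ has a unique basis $\mathring v_{+1},\mathring v_{+2}$ on which $(\varepsilon^+,\varepsilon^2)$ takes the values $(1,0)$ and $(0,1)$. The vector $\mathring v_{+1}$ spans $\mathring T^{-1}\mathring V_+\cap\mathring V$. The fields $\mathring\psi_{+1},\mathring\psi_{+2}$ with these values at $z=0$ are bounded for $z>L$. For $z<0$, the first grows linearly (or is bounded, if $\varepsilon^1(\mathring v_{+1})=0$), and the second grows quadratically.*

2. *The incident fields $v_{+p}$ and $\zeta C^{-1}\eta^{-2/3}v_{+e}$ produce Puiseux fields $\psi_{+1}\to\mathring\psi_{+1}$ and $\psi_{+2}\to\mathring\psi_{+2}$, with*
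$$
\begin{aligned}
\psi_{+1}(0)&=v_{+p}+rv_{-\ell}+rv_{-e},\\
\psi_{+2}(0)&=C^{-1}\eta^{-2/3}(\zeta v_{+e}+v_{-p}+\zeta^2v_{-e})+rv_{-\ell}+rv_{-e}.
\end{aligned}
$$
*In each line the last two terms add up to $(\beta\eta^{-1/3}+r)v_{-p}+(-\beta\eta^{-1/3}+r)v_{-e}$ for some constant $\beta$.*

3. *For small $\eta\ne0$, $\psi_{+1}$ and $\psi_{+2}$ span the fields scattered from the left.*

4. *A field scattered from the left is a Puiseux field with $\lim\psi(0)\in\mathring T^{-1}\mathring V_+\cap\mathring V$ if and only if its incident field has the form $rv_{+p}+\eta^{-1/3}rv_{+e}$.*

**Theorem 4 (Nonresonant scattering from the right).** *Suppose $\mathring D\ne0$.*

1. *The plane $\mathring T\mathring V_-$ has a unique basis $\mathring v_{-1},\mathring v_{-2}$ on which $(\varepsilon^1,\varepsilon^2)$ takes the values $(1,0)$ and $(0,1)$. The vector $\mathring v_{-1}$ spans $\mathring T\mathring V_-\cap\mathring V$. The fields $\mathring\psi_{-1},\mathring\psi_{-2}$ with these values at $z=L$ grow linearly and quadratically, respectively, for $z>L$. For $z<0$, $\mathring\psi_{-j}$ grows linearly (or is bounded, if $\varepsilon^1(\mathring T^{-1}\mathring v_{-j})=0$).*

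2. *The incident fields $v_{-\ell}/(k_1(1-\zeta^2))$ and $C^{-1}\eta^{-2/3}(v_{-p}+\zeta^2v_{-e})$ produce Puiseux fields $\psi_{-1}\to\mathring\psi_{-1}$ and $\psi_{-2}\to\mathring\psi_{-2}+\sigma\mathring\psi_{-1}$, with*
$$
\begin{aligned}
\psi_{-1}(L)&=v_{-\ell}/(k_1(1-\zeta^2))+rv_{+p}+rv_{+e},\\
\psi_{-2}(L)&=C^{-1}\eta^{-2/3}(\zeta v_{+e}+v_{-p}+\zeta^2v_{-e})+rv_{+p}+rv_{+e}.
\end{aligned}
$$

3. *For small $\eta\ne0$, $\psi_{-1}$ and $\psi_{-2}$ span the fields scattered from the right.*

4. *A field scattered from the right is a Puiseux field with $\lim\psi(L)\in\mathring T\mathring V_-\cap\mathring V$ if and only if its incident field has the form $\eta^{-1/3}(rv_{-p}+rv_{-e})$.*

#### 3.2.2 The resonant case

With the entries of (11), define
$$
\gamma=\bar\ell a_{11},\qquad \delta=\ell+(1+|\ell|^2)a_{11}. \tag{12}
$$
Since $|a_{11}|\ge1$, one has $\gamma\neq0$ and $|\delta|\ge1+|\ell|^2-|\ell|>0$.

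**Theorem 5 (Resonant scattering from the left).** *Suppose $\mathring D=0$.*

1. *The plane $\mathring T^{-1}\mathring V_+\subset\mathring V$ is spanned by $e_0$ and $\mathring w_+=e_+-(a_{1+}/a_{11})e_1$. Let $\mathring\phi_{+0},\mathring\phi_+$ be the fields with these values at $z=0$. The first is a guided frozen mode. The second is bounded for $z>L$, and grows linearly for $z<0$ exactly when $a_{1+}\ne0$. This condition is equivalent to each of*
$$[e_+,\mathring Te_1]\ne0,\qquad [e_+,\mathring T^{-1}e_1]\ne0,\qquad \mathring T\mathring V_+\ne\mathring V_+,\qquad \mathring T\mathring V_-\ne\mathring V_-,$$
*and here $e_1$ may be replaced by $\mathring f_1$.*

2. *If $a_{1+}\ne0$, the vanishing incident field $(\delta/a_{1+})\lambda v_{+p}$ produces a Puiseux field $\phi_{+1}\to\mathring\phi_{+0}$. For any $a_{1+}$, the incident field $\frac{\delta}{3a_{11}}v_{+e}$ produces a Puiseux field $\phi_{+2}\to\mathring\phi_{+0}$. Both reflected fields have the form $rv_{-p}+rv_{-e}$. For $\phi_{+1}$ the two coefficients sum to 1 at $\eta=0$.*

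3. *The incident field $v_{+p}-\frac{a_{1+}}{3a_{11}\lambda}v_{+e}$ produces a Puiseux field $\phi_+\to\mathring\phi_++c\mathring\phi_{+0}$, with reflected field $\eta^{-1/3}(rv_{-p}+rv_{-e})$. If $a_{1+}\ne0$, then $\phi_+=\frac{a_{1+}}{\delta\lambda}(\phi_{+1}-\phi_{+2})$.*

4. *If $a_{1+}\ne0$, any two of $\phi_{+1},\phi_{+2},\phi_+$ span the fields scattered from the left, for small $\eta\ne0$.*

**Theorem 6 (Resonant scattering from the right).** *Suppose $\mathring D=0$.*

1. *The plane $\mathring T\mathring V_-\subset\mathring V$ is spanned by $e_0$ and $\mathring w_-=e_1+(a_{+1}/a_{11})e_+$. Let $\mathring\phi_{-0},\mathring\phi_-$ be the fields with these values at $z=L$. The first is a guided frozen mode. The second grows linearly on both sides.*

2. *For constants $j_p,j_e$, the incident field $j_pv_{-p}+j_ev_{-e}$ produces a Puiseux field with reflected field $\eta^{1/3}rv_{+p}+rv_{+e}$ and limit*
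$$
\frac{\ell}{\delta}\Big(\big(1-\zeta^2+\gamma(1-\zeta)\big)j_p+\big(1-\zeta+\gamma(1-\zeta^2)\big)j_e\Big)\mathring\phi_{-0}.
$$
*In particular, if $\gamma\ne1$, the vanishing incident field $\frac{\delta}{\ell(\zeta-\zeta^2)(1-\gamma)}\eta^{1/3}v_{-\ell}$ produces a field $\phi_{-1}\to\mathring\phi_{-0}$. If $\gamma=1$, the field produced by $\eta^{1/3}v_{-\ell}$ tends to zero.*

3. *The incident field*
$$\frac{\eta^{-1/3}}{3k_1\gamma}\big((\gamma-\zeta)v_{-p}+(\zeta\gamma-1)v_{-e}\big)$$
*produces a Puiseux field $\phi_-\to\mathring\phi_-+c\mathring\phi_{-0}$, with reflected field $rv_{+p}+\eta^{-1/3}rv_{+e}$. The two incident coefficients have nonzero sum, so that the incident field blows up, exactly when $\gamma\ne1$.*

4. *If $\gamma\ne1$, then $\phi_{-1}$ and $\phi_-$ span the fields scattered from the right, for small $\eta\ne0$.*

#### 3.2.3 Proofs of Theorems 3–6

*Proof of Theorems 3 and 4.* By (9), problem (10) consists of four linear equations for $\psi(0)$, with coefficients analytic in $\lambda$. Since Theorem 2(h) fails, the coefficient matrix is invertible at $\lambda=0$, so it has an analytic inverse nearby. Thus (10) is uniquely solvable, and Puiseux data $g,h$ produce a Puiseux field whose limit solves (10) at $\eta=0$.

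*Part 1.* The kernel $\mathring V_-$ of $(\varepsilon^+,\varepsilon^2)$ meets $\mathring T^{-1}\mathring V_+$ trivially, so these two functionals are coordinates on that plane. Likewise $(\varepsilon^1,\varepsilon^2)$, with kernel $\mathring V_+$, are coordinates on $\mathring T\mathring V_-$. This gives the bases. The intersections follow from $\mathring V=\ker\varepsilon^2$, and the growth rates from Section 2.1.

*Part 2.* In these coordinates, (10) at $\eta=0$ says that
$$
\lim\psi=\begin{cases}\varepsilon^+(\mathring g)\,\mathring\psi_{+1}+\varepsilon^2(\mathring g)\,\mathring\psi_{+2}&\text{if }h=0,\\[2pt] \varepsilon^1(\mathring h)\,\mathring\psi_{-1}+\varepsilon^2(\mathring h)\,\mathring\psi_{-2}&\text{if }g=0.\end{cases} \tag{13}
$$
On the left take $g=f_+$ and $g=f_2$. On the right take $h=f_1-\lambda f_2$ and $h=f_2$. By (6) and (8) the incident fields are the stated ones, and by (4) and (13) so are the limits. The edge values have the stated form because $\psi(0)-g\in V_-$ and $\psi(L)-h\in V_+$ are Puiseux series. The form involving $\beta$ follows from the definition of $v_{-\ell}$.

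*Part 3.* The two incident fields form a basis of $V_+$ on the left and of $V_-$ on the right.

*Part 4.* If $x$ is a Puiseux series with limit in $\mathring V$, then $x_2$ is divisible by $\lambda$, and (7) gives the stated form of the incident field. Conversely, the stated incident fields are represented by the data
$$
g=rv_{+p}+r\eta^{-1/3}(v_{+e}-v_{-e})\qquad\text{and}\qquad h=r\eta^{-1/3}(v_{-p}-v_{+e})+r\eta^{-1/3}(v_{-e}-v_{+e}),
$$
respectively. By (5), these are Puiseux series with limits in $\mathring V$. Now apply (13). ∎

*Proof of Theorems 5 and 6.* *Part 1.* By (11), $\mathring T\mathring w_+\in\mathring V_+$ and $\mathring Te_1\in a_{11}\mathring w_-+\mathbb Ce_0$. This gives the bases and, by Section 2.1, the growth rates.

The relations in (11) give $(1+|a_{1+}|^2)|a_{+1}|^2=|a_{1+}|^2(1+|a_{+1}|^2)$, so $|a_{+1}|=|a_{1+}|$. The four conditions in Theorem 5 say, in order, that $a_{+1}$, $a_{1+}$, $a_{1+}$, $a_{+1}$ is nonzero, so they are equivalent. Adding a multiple of $e_0$ to $e_1$ changes none of them.

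*Rescaling.* Give the indices the weights $s_0=0$, $s_+=s_1=1$, $s_2=2$, and use the basis $\lambda^{s_j}f_j$. Thus
$$
\psi(0)=X_0f_0+\lambda X_+f_++\lambda X_1f_1+\lambda^2X_2f_2 .
$$
Let $Y$, $G$, $H$ be the corresponding coordinates of $\psi(L)$, $g$, $h$.

In (11) the $(i,j)$ entry vanishes whenever $s_i>s_j$. By (4), $\mathring f_j-e_j$ is a combination of basis vectors of lower weight. Passing to the basis $\mathring f_j$ therefore preserves these zeros, and also the entries with $s_i=s_j$. The matrix $(T_{ij})$ of $T$ in the basis $f_j$ is analytic in $\eta$, so $T_{ij}=O(\lambda^3)$ when $s_i>s_j$.

The rescaled entries are $\lambda^{s_j-s_i}T_{ij}$, and $s_i-s_j\le2$. Hence they are all analytic in $\lambda$, and only those with $s_i=s_j$ survive at $\lambda=0$. In particular,
$$
Y_0=\ell X_0,\qquad Y_1=a_{1+}X_++a_{11}X_1,\qquad Y_2=X_2/\bar\ell\qquad(\lambda=0). \tag{14}
$$

*The rescaled problem.* By (9), for $\lambda\ne0$ problem (10) is equivalent to
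$$
X_+=b_1,\qquad X_0+X_1+X_2=b_2,\qquad Y_1-Y_0=b_3,\qquad Y_2-Y_0=b_4, \tag{15}
$$
where $b=(G_+,\ G_0+G_1+G_2,\ H_1-H_0,\ H_2-H_0)$. At $\lambda=0$, (14) turns the last two equations into
$$a_{11}X_1=\ell X_0+b_3-a_{1+}b_1,\qquad X_2=\bar\ell(\ell X_0+b_4).$$
Multiply the second equation of (15) by $a_{11}$ and substitute these. The result is
$$
\delta\mathring X_0=a_{1+}b_1+a_{11}b_2-b_3-\gamma b_4\qquad\text{(amplitude of the guided frozen mode).} \tag{16}
$$
Since $\delta\ne0$, the system (15) for $X$ is invertible at $\lambda=0$. So (10) is uniquely solvable for small $\eta\ne0$, and $X,Y$ are analytic in $\lambda$ whenever $b$ is constant. For such data two facts follow.

(A) The solution is a Puiseux field, with $\psi(0)\to\mathring X_0e_0$ and $\psi(L)\to\ell\mathring X_0e_0$. Both edge values have Puiseux coefficients in the basis $\lambda v_{+p},v_{+e},v_{-p},v_{-e}$, because these vectors have constant rescaled coordinates.

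(B) If $\mathring X_0=0$, then $\psi/\lambda$ is also a Puiseux field. Its limit has $\varepsilon^+=\mathring X_+=b_1$ at $z=0$ and $\varepsilon^1=\mathring Y_1=b_3$ at $z=L$. By part 1, the limit is therefore $b_1\mathring\phi_++c\mathring\phi_{+0}$ if $h=0$, and $b_3\mathring\phi_-+c\mathring\phi_{-0}$ if $g=0$.

*Parts 2–4.* Evaluate (16) on five choices of data, the other datum being zero in each row.

| data | $b$ | $\delta\mathring X_0$ |
|---|---|---|
| $g=\lambda v_{+p}$ | $(1,0,0,0)$ | $a_{1+}$ |
| $g=v_{+e}$ | $(0,3,0,0)$ | $3a_{11}$ |
| $h=v_{-p}$ | $(0,0,\zeta^2-1,\zeta-1)$ | $1-\zeta^2+\gamma(1-\zeta)$ |
| $h=v_{-e}$ | $(0,0,\zeta-1,\zeta^2-1)$ | $1-\zeta+\gamma(1-\zeta^2)$ |
| $h=\lambda f_1-\lambda^2f_2/\gamma$ | $(0,0,1,-1/\gamma)$ | $0$ |

Part 2 of both theorems is (A) applied to the first four rows. For $\eta^{1/3}v_{-\ell}=v_{-p}-v_{-e}$, the difference of the third and fourth rows gives $\delta\mathring X_0=(\zeta-\zeta^2)(1-\gamma)$.

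Part 3 is (B) applied to $g=\lambda v_{+p}-\frac{a_{1+}}{3a_{11}}v_{+e}$ and to the fifth row. The reflected fields are those of (A) divided by $\lambda$. For the fifth row, (7) shows that the $V_-$-component of $h/\lambda$ is
$$
\frac1{3\lambda}\Big(\big(\zeta-\zeta^2/\gamma\big)v_{-p}+\big(\zeta^2-\zeta/\gamma\big)v_{-e}\Big).
$$
This is the incident field stated in Theorem 6, and $(\gamma-\zeta)+(\zeta\gamma-1)=(1+\zeta)(\gamma-1)$.

The formula for $\phi_+$ in terms of $\phi_{+1},\phi_{+2}$, and part 4 of both theorems, follow from uniqueness by comparing incident fields. ∎

### 3.3 Comparison with the original statements

Theorems 2–6 correspond, part by part, to Theorems 5–9 of [SW]. The following assumptions made there have not been needed:

- unique solvability, or absence of guided modes, for small $\eta\ne0$ (their Theorem 4 proves it for perturbations of the frequency alone);
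- the conditions $[e_0,\mathring Te_0]\ne0$ and $\mathring D_*\ne0$ in their Theorem 7;
- the condition $\delta\ne0$ in their Theorem 9, which always holds.

Apart from evident misprints, three points required correction.

**The exceptional value $\gamma=1$.** Theorem 9 of [SW] asserts, whenever $\delta\ne0$, the conclusions that carry the condition $\gamma\ne1$ in Theorem 6. The condition cannot be dropped. Let the slab be one period, of length $d$, of the ambient medium, so that $T=e^{iKd}$. Then $\ell=a_{11}=e^{ik_0d}$, $\delta=3\ell$ and $\gamma=1$. Nothing is scattered, so the field produced by $\eta^{1/3}v_{-\ell}$ tends to zero and not to a guided frozen mode.

**The resonant constants.** The explicit constants in their Theorems 8 and 9 should be replaced by those above; the powers of $\eta$ are unchanged. The proof of their Theorem 8 takes the upper left entry of its matrix $\mathcal M_0$ to be zero, whereas it equals $-\zeta^2k_1^2(\bar\ell+\bar a_{11}+\ell^{-1})$. It also omits a factor $-C\zeta^2$ in the response to $v_{+e}$. The proof of their Theorem 9 applies its matrix $M_2$ where $M_2^{-1}$ is required.

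**The constant $\sigma$.** Their Theorem 7(2b) gives the limit of $\psi_{-2}$ as $\mathring\psi_{-2}$, which is correct exactly when $\sigma=0$. This can be arranged by replacing $\nu(t)$ with $(1-\sigma t)\nu(t)$. It does not follow from the flux normalization in [SW]: multiplying $\nu(t)$ by $e^{it}$ preserves that normalization and changes $\sigma$ to $\sigma+i$. In every normalization, $\psi_{-2}-\sigma\psi_{-1}\to\mathring\psi_{-2}$.

## 4 Analytic perturbation of the Jordan block

The existence of $\nu(t)$ is classical [L, MBO, W]. The short argument is included for completeness.

*Proof of Proposition 1.* The eigenvalue $k_+$ is simple, so it and its spectral projection continue analytically in $\eta$. Let $f_+$ be the image of $e_+$ under this projection.

Put $N=\mathring K-k_0$. In the Jordan basis, the only nonzero cofactor of $N$ belongs to the entry in row $e_2$ and column $e_0$. Hence, by (3),
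$$
\det\big(k_0+\mu-K(\eta)\big)=(k_0-k_+)(\mu^3-k_1^3\eta)+O\big(|\mu|^4+|\mu\eta|+|\eta|^2\big).
$$
Substitute $\eta=t^3/k_1^3$ and $\mu=tu$, and divide by $t^3$. The result is analytic in $(t,u)$ and equals $(k_0-k_+)(u^3-1)$ at $t=0$. The implicit function theorem at $u=1$ gives an analytic root $\mu(t)=t+\mu_2t^2+\cdots$.

The columns of the adjugate of $k_0+\mu(t)-K(t^3/k_1^3)$ are analytic and lie in the kernel of that matrix. Since $N$ has rank 3, one column is a nonzero multiple of $e_0$ at $t=0$. So there is an analytic eigenvector $\nu(t)=\sum_n\nu_nt^n$ with $\nu_0=e_0$.

For any such eigenvector, set
$$
f_j(\eta)=\sum_{n\ge0}\nu_{3n+j}\,(k_1^3\eta)^n\qquad(j=0,1,2).
$$
Then $\nu(t)=f_0+tf_1+t^2f_2$ and $\mathring f_j=\nu_j$. Comparing coefficients in $N\nu(t)=\mu(t)\nu(t)+O(t^3)$ gives $N\nu_1=e_0$ and $N\nu_2=\nu_1+\mu_2e_0$. These equations imply (4). In particular, $f_+,f_0,f_1,f_2$ form a basis for small $\eta$. ∎
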